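\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}

\title[Continuous Rigidity of Infinite Frameworks]{Laman's Theorem for the Continuous Rigidity of Infinite Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All generic placements of a countable graph in the plane are shown to be continuously rigid if and only if the graph is spanned by an increasing union of Laman graphs. This proves a conjecture of Owen and Power. More strongly, every countable graph has a dense set of generic placements at which every infinitesimal flex is the velocity of an analytic flex. For connected locally finite graphs a complete classification is obtained. The graphs for which all generic placements are flexible are characterised, and for every other graph a typical placement, in the sense of Baire category, is rigid.
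\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two classical theorems govern finite generic bar-joint frameworks in the plane. By Asimow and Roth \cite{AR}, such a framework can be moved continuously exactly when it can be moved infinitesimally. By Pollaczek-Geiringer \cite{PG} and Laman \cite{La}, the infinitesimal question is decided by counting edges. For infinite frameworks, which serve as models of crystals and glasses, the first theorem fails.

To see why, consider an infinite chain of four-bar mechanisms, each driving the next. Every finite part of the chain moves. However, the range of movement left to the first mechanism may shrink to zero as more are attached, and then the whole chain is immobile although it has an infinitesimal flex. Owen and Power \cite{OP} called this \emph{vanishing flexibility}. They observed that it can make one generic placement of an infinite graph rigid while another is flexible.

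Accordingly they called an infinite graph rigid if \emph{all} of its generic placements are continuously rigid. They noted that this holds when the graph is spanned by an increasing union of Laman graphs, and they conjectured the converse \cite[Sections 2.1 and 2.6]{OP}. The difficulty is one of uniformity. One must place infinitely many joints, attached in an arbitrary pattern, so that a single movement of fixed size survives all the constraints.

We prove the conjecture in Theorem \ref{t:laman}. It follows from an infinite form of the Asimow--Roth theorem (Theorem \ref{t:AR}): every countable graph has a dense set of generic placements at which \emph{every} infinitesimal flex is the velocity of an analytic flex. The same construction extends movements of arbitrary size. If the rest of the graph puts no infinitesimal constraint on a finite generic subframework, then any given collision-free flex of that subframework extends to a suitable generic placement of the whole graph (Theorem \ref{t:extend}).

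We then determine when vanishing flexibility can occur. For a finite set $A$ of vertices of $G$, let $G^A$ be the graph obtained by making each component of $G-A$ into a complete graph. Corollary \ref{c:three} shows that a connected locally finite infinite graph is of exactly one of three types.
\begin{enumerate}
\item[(I)] $G$ is spanned by an increasing union of Laman graphs. Every generic placement is rigid.
\item[(II)] Some $G^A$ is not spanned in this way. Every generic placement is flexible.
\item[(III)] Neither condition holds. The flexible generic placements are dense, while the rigid generic placements are comeagre.
\end{enumerate}
The graphs of the square grid and the kagome framework are of type (III). Thus vanishing flexibility, which was known from specially designed examples, is the typical behaviour of every graph that admits it.

The closest earlier result is the theorem of Kitson and Power \cite{KP} that the condition in (I) characterises generic \emph{infinitesimal} rigidity in the plane. That theorem is linear, and vanishing flexibility prevents one from deducing a continuous flex from it. Continuous flexes of finite and infinite graphs have been constructed from edge colourings by Grasegger, Legersk\'y and Schicho \cite{GLS} and by Dewar and Legersk\'y \cite{DL}, but their placements are far from generic. Kastis and Power \cite{KaP} have shown that for crystal frameworks even infinitesimal rigidity need not imply continuous rigidity.

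Our construction adds the vertices in minimal groups. These are the Assur graphs of mechanism theory, whose relation to rigidity circuits is due to Servatius, Shai and Whiteley \cite{SSW}. Each group is placed very far from the joints already present. It then turns almost as a rigid body, through an angle governed by a single self-stress. We show that this stress can be concentrated on one path, and as a result the group follows the direction of the segment between two earlier joints, however they move. The concentration argument draws on the tree decompositions of Crapo \cite{Cr} and Tay \cite{Ta} and on Whiteley's parallel drawings \cite{Wh2}.

Section 2 collects the definitions and the combinatorial preliminaries. Section 3 treats a single minimal group of vertices. Section 4 iterates this step and proves the conjecture. Section 5 concerns typical placements and ends with examples and some questions that remain open.

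\section{Generic Frameworks and Sparse Graphs}

\subsection{Continuous flexes}
Graphs are simple and countable, with at least two vertices, unless stated otherwise. They are not assumed to be locally finite until Section 5. We write $K(X)$ for the set of all pairs in a set $X$, and $G[X]$ for the subgraph of $G$ induced on $X$.

A \emph{placement} of $G=(V,E)$ is a map $p:V\to\bR^2$. It is \emph{generic} if its coordinates are algebraically independent over $\bQ$. The space of placements has the product topology. It is completely metrisable, and the generic placements form a dense $G_\delta$ set.

\begin{definition}
A \emph{flex} of the framework $(G,p)$ is a path of placements $p(t)$, $0\le t\le1$, with $p(0)=p$, such that each $p_v(t)$ is continuous and $|p_u(t)-p_v(t)|$ is constant for each edge $uv$. It is \emph{analytic} if each $p_v(t)$ is real analytic. It is \emph{proper} if the distance between some two joints is not constant. The framework is \emph{flexible} if it has a proper flex and \emph{rigid} otherwise.
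\end{definition}

For connected generic frameworks this agrees with \cite[Definition 2.1]{OP}, since one bar can be held fixed by composing with isometries.

The \emph{strain} of a velocity field $\xi:V\to\bR^2$ on a pair $uv$ is $\langle p_u-p_v,\xi_u-\xi_v\rangle$. As a linear function of $\xi$ this is the \emph{row} of $uv$ in the rigidity matrix. An \emph{infinitesimal flex} is a velocity field with zero strain on every edge.

\subsection{Laman graphs and linked pairs}
A set of edges is \emph{sparse} if $|F|\le 2|V(F)|-3$ for each finite nonempty subset $F$. A \emph{Laman graph} is a finite sparse graph with $n$ vertices and $2n-3$ edges. The theorem of \cite{PG,La} states that a set of edges is sparse if and only if its rows are linearly independent at a generic placement.

A maximal sparse subset of $K(V)$ is called a \emph{base}. If $B$ is sparse, a finite set $X$ with $|X|\ge2$ is \emph{$B$-tight} when it contains $2|X|-3$ edges of $B$. Two vertices $u,v$ are \emph{linked} in $G$ if, at a generic placement, the row of $uv$ is a finite linear combination of rows of $G$. By linear duality, $u,v$ are not linked exactly when some infinitesimal flex has nonzero strain on $uv$.

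\begin{lem}\label{l:linked}
Let $B$ be a maximal sparse subset of the edges of $G$.

(i) Two vertices are linked in $G$ if and only if they lie in a common $B$-tight set.

(ii) If $p$ is generic then every flex of $(B,p)$ preserves the distance between linked vertices. In particular $(B,p)$ and $(G,p)$ have the same flexes.

(iii) If all pairs are linked then every finite set of vertices lies in a $B$-tight set.
\end{lem}

\begin{proof}
The rows of $B$ span those of $G$. So $u,v$ are linked if and only if $uv\in B$ or $B+uv$ is not sparse, which gives (i).

A generic Laman framework is infinitesimally rigid. Its congruence class is therefore open, as well as closed, among the placements with the same bar lengths \cite{AR}. This gives (ii).

For (iii), counting edges shows that two tight sets with at least two common vertices have a tight union. Given three vertices, take a tight set for each of the three pairs. If two of these sets share two vertices, their union is tight and contains all three vertices. Otherwise the sets meet pairwise in three distinct single vertices, and counting shows that the union of all three is tight. Hence every triple lies in a tight set. A tight set containing $v_1,\dots,v_{k-1}$ can now be merged with one containing $v_1,v_2,v_k$, and (iii) follows by induction.
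\end{proof}

\section{Minimal Extensions}

Throughout this section $B$ is a sparse set, and $X$ and $X\cup S$ are $B$-tight sets, where $S$ is nonempty and disjoint from $X$. We assume that no tight set lies strictly between them, and we call $S$ a \emph{minimal extension} of $X$.

Let $E_S$ be the set of edges of $B$ in $X\cup S$ that have an end in $S$, so that $|E_S|=2|S|$. Identifying all the vertices of $X$ to a single vertex $o$ gives a multigraph $C$ with vertex set $S\cup\{o\}$ and edge set $E_S$. Orient each edge $f$ from an end $f^-$ to an end $f^+$, directing the edges at $X$ away from $X$.

\subsection{Two spanning trees}

\begin{lem}\label{l:trees}
(i) For every edge $e$, the graph $C-e$ is a Laman graph.

(ii) There are a partition of $E_S$ into spanning trees $T_1,T_2$ of $C$ and an edge $e\in T_2$ such that the cycle of $T_1+e$, viewed in $X\cup S$, is a path $P$ between two distinct vertices $a,b$ of $X$.
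\end{lem}

\begin{proof}
Let $F$ be a nonempty proper subset of $E_S$. We check that $|F|\le2|V(F)|-3$ in $C$. If $F$ misses $o$, this is the sparsity of $B$. Suppose that $F$ has vertex set $S'\cup\{o\}$. If $S'\ne S$ then $X\cup S'$ is not tight, and if $S'=S$ then $|F|<2|S|$. In both cases $|F|\le2|S'|-1$. This proves (i).

By the theorem of Nash-Williams \cite{NW}, these counts imply that $E_S$ is the disjoint union of two spanning trees $T_1,T_2$ of $C$. In $X\cup S$ the edges of $T_1$ form a forest that joins each vertex $v$ to a unique vertex $\pi(v)$ of $X$. Here $\pi(x)=x$ for $x\in X$. It suffices to find $e=uv$ in $T_2$ with $\pi(u)\ne\pi(v)$.

If there is no such edge then $\pi$ is constant along every edge of $E_S$. Choose $x\in X$ for which $S_x=S\cap\pi^{-1}(x)$ is nonempty. All edges of $E_S$ that meet $S_x$ lie within $S_x\cup\{x\}$, and each of the two trees has at least $|S_x|$ such edges. This contradicts the sparsity of $B$.
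\end{proof}

\subsection{A concentrated stress}
We identify $\bR^2$ with $\bC$. For a placement $y$ of $C$ with $y_o=0$, define the real linear map $R_y:\bC^S\to\bR^{E_S}$ by
\[
(R_yh)_f=\langle y_{f^+}-y_{f^-},\,h_{f^+}-h_{f^-}\rangle,\qquad h_o=0 .
\]
The rotation $iy$ lies in its kernel. So there is a nonzero \emph{stress} $\omega\in\bR^{E_S}$, that is, a vector orthogonal to the range of $R_y$. Each edge at $o$ comes from a definite vertex of $X$, and we define the \emph{force} at $x\in X$ to be
\[
c_x=\sum_{xv\in E_S}\omega_{xv}\,y_v .
\]

\begin{lem}\label{l:stress}
For every $\epsilon>0$ there is an injective placement $y$ of $C$, with $y_o=0$ and $\rank R_y=2|S|-1$, which has a stress whose forces satisfy
\[
|c_a-1|+|c_b+1|+\sum_{x\ne a,b}|c_x|<\epsilon .
\]
\end{lem}

\begin{proof}
Take $T_1,T_2,e$ and $P$ from Lemma \ref{l:trees}, and let $L=C-e$. For a family of vectors $d=(d_f)$, define $M(d):\bC^S\to\bR^{E_S}$ by
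\[
(M(d)h)_f=\langle d_f,\,h_{f^+}-h_{f^-}\rangle .
\]
Put $d^0_f=1$ on $T_1+e$ and $d^0_f=i$ on $T_2-e$. Then $M(d^0)$ is the direct sum of the incidence matrices of $T_1+e$ and $T_2-e$, with the column of $o$ deleted. Hence its rows indexed by $L$ are independent. The only dependence among all its rows is the unit flow $\sigma^0$ along $P$ from $a$ to $b$.

We approximate $d^0$ by the edge directions of an actual placement. Given $(d_f)_{f\in L}$, consider the $2|S|-1$ real linear equations
\begin{equation}\label{e:par}
\langle id_f,\,y_{f^+}-y_{f^-}\rangle=0\qquad(f\in L)
\end{equation}
for $y\in\bC^S$, with $y_o=0$. Let $y(d)$ be the solution formed by the signed maximal minors. It is polynomial in $d$, and it spans the solution space whenever the equations are independent.

At $d^0$ the equations say that $y$ is real and is constant on each of the two components of $T_2-e$. So they are independent, and $y(d^0)$ takes different real values at the two ends of $e$.

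Next take $d$ to be the family of edge vectors of a generic placement of the Laman graph $L$, translated so that $o$ is at the origin. The system \eqref{e:par} is then the rigidity matrix turned through a right angle. It has full rank, and $y(d)$ is a nonzero multiple of that placement. Thus none of the polynomials $|y_u(d)-y_v(d)|^2$, for $u\ne v$ in $S\cup\{o\}$, vanishes identically. It follows that $y(d)$ is injective for a dense set of $d$.

Let $(d_f)_{f\in L}$ tend to $(d^0_f)_{f\in L}$ through this dense set, and write $y=y(d)$. For $f\in L$ we have $y_{f^+}-y_{f^-}=\mu_fd_f$ with $\mu_f$ real and nonzero. The vector $y_{e^+}-y_{e^-}$ tends to a nonzero real number, so it too can be written as $\mu_ed_e$, with $\mu_e$ real and $d_e\to1$.

Now $R_y$ is obtained from $M(d)$ by multiplying the rows by the numbers $\mu_f$. For $d$ near $d^0$ the rows indexed by $L$ are independent, and $iy$ is in the kernel. So the rank is $2|S|-1$, and the rows of $M(d)$ have a unique dependence $\sigma$ with $\sigma_e=\sigma^0_e$. Moreover $\sigma\to\sigma^0$.

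The vector $\omega_f=\sigma_f/\mu_f$ is a stress, and its force at $x$ is the sum of $\sigma_fd_f$ over the edges $f$ at $x$. This tends to $1$ for $x=a$, to $-1$ for $x=b$, and to $0$ otherwise.
\end{proof}

\subsection{Placing an extension far away}
The next proposition is the main step. There is no smallness condition on the set $\K$.

\begin{prop}\label{p:far}
Let $\K$ be a compact set of injective placements of $X$. Then there are an open set $U\supseteq\K$, a nonempty open set $\Lambda\subseteq(0,\infty)^{E_S}$ and a real analytic map
\[
\Phi:U\times\Lambda\to\bC^S
\]
such that each placement $(q,\Phi(q,\ell))$ of $X\cup S$ is injective and gives each edge $f\in E_S$ the length $\ell_f$.
\end{prop}

\begin{proof}
Take $y$ and $\omega$ from Lemma \ref{l:stress}, and put
\[
Q(q)=\sum_{x\in X}\overline{c_x}\,q_x .
\]
On $\K$ the coordinates $q_x$ are bounded and $|q_a-q_b|$ is bounded below. So if $\epsilon$ is small then $Q$ has no zero on $\K$.

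For $w\in\bC^S$ and $q\in\bC^X$, define $F(w,q)\in\bR^{E_S}$ by
\[
F_{uv}=|w_u-w_v|^2-|y_u-y_v|^2,\qquad F_{xv}=|w_v-q_x|^2-|y_v|^2,
\]
where $u,v\in S$ and $x\in X$. Let $N$ be a real linear complement of $\bR iy$ in $\bC^S$. Then $R_y$ maps $N$ bijectively onto $\omega^\perp$. For $k\in N$, $e^{i\theta}\in\bT$ and $\lambda\in\bR$, set
\[
H(k,\theta;q,\lambda)=\lambda^{-1}F\big(e^{i\theta}(y+\lambda k),\,\lambda q\big)
=\lambda^{-1}F\big(y+\lambda k,\,\lambda e^{-i\theta}q\big).
\]
Since $F(y,0)=0$, this is analytic at $\lambda=0$. There it has the value
\[
H(k,\theta;q,0)=2R_yk-2\beta(\theta,q),
\]
where $\beta_{xv}=\langle y_v,e^{-i\theta}q_x\rangle$ and $\beta_{uv}=0$. Pairing with the stress gives
\begin{equation}\label{e:pair}
\langle\omega,H(k,\theta;q,0)\rangle=-2\re\big(e^{-i\theta}Q(q)\big).
\end{equation}

For $q\in\K$ choose $e^{i\theta}=iQ(q)/|Q(q)|$. Then \eqref{e:pair} vanishes, so there is a unique $k\in N$ with $H(k,\theta;q,0)=0$. This solution depends continuously on $q$. The $k$-derivative of $H$ has range $\omega^\perp$, and the $\theta$-derivative of \eqref{e:pair} has modulus $2|Q(q)|\ne0$. Hence the derivative of $H$ in $(k,\theta)$ is invertible.

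By the implicit function theorem, with its local uniqueness, and by compactness, the solution extends analytically to all $(q,\lambda)$ in a neighbourhood of $\K\times\{0\}$. The derivative remains invertible there. Fix a small $\lambda>0$ and put
\[
z(q)=\lambda^{-1}e^{i\theta}(y+\lambda k).
\]
Then $(q,z(q))$ gives each $f\in E_S$ the length $\lambda^{-1}|y_{f^+}-y_{f^-}|$, which does not depend on $q$. Since $y$ is injective with $y_o=0$, and $k$ and $q$ are bounded, this placement is injective when $\lambda$ is small enough.

Finally, the invertible derivative of $H$ factors through the square matrix $\partial F/\partial w$, which is therefore invertible. A second application of the implicit function theorem over $\K$ allows the lengths to vary in an open set $\Lambda$, and injectivity persists if $U$ and $\Lambda$ are small.
\end{proof}

When $S$ is a single vertex, joined to $a$ and $b$, the construction puts it far out on the perpendicular bisector of $q_aq_b$. The proposition says that every minimal extension can be made to behave in nearly the same way.

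\section{Flex Extensions and Laman's Theorem}

\subsection{Prescribing all the lengths}
Write $\ell_f(p)$ for the length of a pair $f$ in a placement $p$.

\begin{thm}\label{t:section}
Let $B$ be a base on a countable set $V$, let $X_0$ be $B$-tight, and let $B'=B\setminus K(X_0)$. Let $\K_0$ be a compact set of injective placements of $X_0$ which contains a generic placement $p^0$. Then $p^0$ extends to a generic placement $p$ of $V$ for which there are compact intervals $I_f$, with $\ell_f(p)$ in the interior of $I_f$, and a map
\[
\Psi:\K_0\times\prod_{f\in B'}I_f\to(\bR^2)^V
\]
with the following properties.

(i) $\Psi(q,\ell)$ extends $q$ and gives each $f\in B'$ the length $\ell_f$.

(ii) $\Psi(p^0,\ell(p))=p$.

(iii) Each joint $\Psi_v$ is a real analytic function of $q$ and of finitely many $\ell_f$.
\end{thm}

\begin{proof}
All pairs are linked in a base. By Lemma \ref{l:linked}(iii) there is a chain of tight sets $X_0\subset X_1\subset\cdots$ with union $V$. Refine it so that each $S_n=X_{n+1}\setminus X_n$ is a minimal extension of $X_n$.

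Suppose that $p$ and $\Psi$ have been defined on $X_n$, together with the intervals for the edges of $B'$ in $X_n$. Suppose also that $p$ is generic on $X_n$ and that the range $\K_n$ of $\Psi$ on $X_n$ is a compact set of injective placements. Apply Proposition \ref{p:far} to $\K_n$ and $S_n$ to obtain $\Phi$ and $\Lambda$.

The map $\ell\mapsto\Phi(p|_{X_n},\ell)$ is a right inverse of the length map, between spaces of the same dimension, and so it is open. We can therefore choose $\ell^*\in\Lambda$ so that the coordinates of $\Phi(p|_{X_n},\ell^*)$ are algebraically independent over the countable field generated by those of $p|_{X_n}$. Use this point to define $p$ on $S_n$.

Choose a compact box $\prod_{f\in E_{S_n}}I_f$ in $\Lambda$ with $\ell^*$ in its interior. Define $\Psi$ on $S_n$ by applying $\Phi$ to $\Psi|_{X_n}$ and the new lengths. The inductive assumptions now hold for $X_{n+1}$. No earlier choice has been altered, so the induction defines $p$ and $\Psi$ on all of $V$.
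\end{proof}

\subsection{Integrating infinitesimal flexes}

\begin{thm}\label{t:AR}
Let $G$ be a countable graph. Every generic placement of a finite set of its vertices extends to a generic placement $p$ of $G$ such that every infinitesimal flex of $(G,p)$ is the initial velocity of an analytic flex.
\end{thm}

\begin{proof}
Let $B_0$ be a maximal sparse subset of the edges of $G$, and extend it to a base $B$. Take a $B$-tight set $X_0$ containing the given finite set, and extend the given placement to a generic placement $p^0$ of $X_0$. Let $\K_0$ be a closed ball of injective placements centred at $p^0$. Let $p$ and $\Psi$ be given by Theorem \ref{t:section}.

Let $\xi$ be an infinitesimal flex of $(G,p)$. The rows of $B_0\cap K(X_0)$ are independent. So, near $p^0$, the placements of $X_0$ in which these edges keep their lengths form an analytic manifold to which $\xi|_{X_0}$ is tangent. Choose an analytic curve $\gamma(s)$, $|s|\le\epsilon$, in this manifold and in $\K_0$, with $\gamma(0)=p^0$ and $\gamma'(0)=\xi|_{X_0}$. Put $q(t)=\gamma(\epsilon\sin(t/\epsilon))$.

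For $f\in B'$ let $\dot\ell_f$ be the derivative of the length of $f$ in the direction $\xi$. Choose $\epsilon_f>0$ so small that
\[
\ell_f(t)=\ell_f(p)+\epsilon_f\sin(\dot\ell_f\,t/\epsilon_f)
\]
lies in $I_f$ for all $t$. This function is constant when $f\in B_0$.

Thus $p(t)=\Psi(q(t),\ell(t))$ is an analytic flex of $(B_0,p)$, and so of $(G,p)$ by Lemma \ref{l:linked}(ii). The velocity field $p'(0)-\xi$ vanishes on $X_0$ and has zero strain on $B$. Every vertex lies in a Laman subgraph of $B$ containing $X_0$, and hence $p'(0)=\xi$.
\end{proof}

The conjecture of Owen and Power is the implication from (i) to (iii) in the next theorem. The equivalence of (ii) and (iii) is due to Kitson and Power \cite{KP}.

\begin{thm}\label{t:laman}
The following are equivalent for a countable graph $G$.

(i) Every generic placement of $G$ in the plane is rigid.

(ii) All pairs of vertices are linked, that is, the generic placements of $G$ are infinitesimally rigid.

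(iii) $G$ has a spanning subgraph which is the union of an increasing sequence of Laman graphs.

If these conditions fail then the generic placements with a proper analytic flex are dense.
\end{thm}

\begin{proof}
Lemma \ref{l:linked}(iii) shows that (ii) implies (iii). If (iii) holds then every pair lies in a Laman subgraph and so is linked, and (i) follows from Lemma \ref{l:linked}(ii).

Suppose that $u,v$ are not linked. At every generic placement some infinitesimal flex has nonzero strain on $uv$. At the placements given by Theorem \ref{t:AR}, which are dense, it is the velocity of an analytic flex. This flex changes the distance between $u$ and $v$.
\end{proof}

\subsection{Extending a given flex}

\begin{definition}
A finite set $X$ of at least two vertices is \emph{closed} in $G$ if, for some generic placement, every infinitesimal flex of $G[X]$ extends to an infinitesimal flex of $G$.
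\end{definition}

Every finite set lies in a closed set. Indeed, with $B_0\subseteq B$ as in the proof of Theorem \ref{t:AR}, each $B$-tight set $X$ is closed. The reason is that along a chain of tight sets starting at $X$, any velocity field on $X$ extends uniquely to one with zero strain on $B\setminus K(X)$.

\begin{thm}\label{t:extend}
Let $X$ be closed in a countable graph $G$, let $p^0$ be a generic placement of $X$, and let $q(t)$ be a flex of $(G[X],p^0)$ in which no two joints ever coincide. Then $p^0$ extends to a generic placement $p$ of $G$ such that $q(t)$ extends to a flex of $(G,p)$.
\end{thm}

\begin{proof}
Let $B_1$ be a maximal sparse subset of the edges of $G[X]$. Extend it to a maximal sparse subset $B_0$ of the edges of $G$, and also to a Laman graph $B_1\cup D$ on $X$, with $D$ disjoint from $B_1$.

We claim that $B_0\cup D$ is sparse. Otherwise, at the generic placement in the definition of a closed set, there is a dependence among its rows, and this must involve some $f\in D$. There is a velocity field on $X$ with nonzero strain on $f$ and zero strain on the other edges of $B_1\cup D$. It is an infinitesimal flex of $G[X]$, so it extends to one of $G$. Applying the dependence to this extension gives a contradiction.

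Extend $B_0\cup D$ to a base $B$. Then $X$ is $B$-tight, and Theorem \ref{t:section} applies with $\K_0=\{q(t):0\le t\le1\}$. The path $\Psi(q(t),\ell(p))$ is a flex of $(B_0,p)$ and hence of $(G,p)$.
\end{proof}

\begin{rem}
Collisions must be excluded in general. If a vertex outside $X$ is joined to two vertices of $X$ that collide, then its two bars have equal length, and the placement is not generic.
\end{rem}

\section{Vanishing Flexibility and Typical Placements}

In this section $G$ is connected and locally finite. For a finite set $A$ of vertices, $G^A$ denotes the graph obtained from $G$ by adding every pair that lies within a component of $G-A$. The flexes of $G^A$ are those flexes of $G$ in which each of these components moves as a rigid body.

\begin{thm}\label{t:typical}
Let $G$ be a connected locally finite graph.

(i) If $u,v$ are not linked in $G^A$, for some finite set $A$, then every generic placement of $G$ has a flex that changes the distance between $u$ and $v$.

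(ii) There is a comeagre set of placements at each of which every flex preserves the distance between every pair of vertices that is linked in all the graphs $G^A$.
\end{thm}

For (ii) we lock the distant parts of the graph by pulling them taut along lines.

\subsection{Taut subframeworks}
Call a finite framework \emph{locally rigid} if every sufficiently near placement with the same bar lengths is congruent to it.

We use two results on subspaces of a finite dimensional real vector space. The word \emph{general} means outside a proper algebraic subset. The first result is a form of Rado's theorem \cite{Ra,Lo}. If $W,Z_1,\dots,Z_r$ are subspaces, and $N_i$ is a general hyperplane of $Z_i\neq0$, then
\begin{equation}\label{e:rado}
\dim\Big(W+\sum_iN_i\Big)=\min_{J}\Big\{\dim\Big(W+\sum_{i\in J}Z_i\Big)+\sum_{i\notin J}(\dim Z_i-1)\Big\},
\end{equation}
where $J$ runs over the subsets of $\{1,\dots,r\}$.

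The second is Lov\'asz's theorem \cite{Lo,LY}. Let $P_1,\dots,P_m$ be two-dimensional subspaces such that any $k\ge1$ of them span a space of dimension at least $k+1$. Then a general hyperplane meets them in $m$ linearly independent lines.

The following lemma is close to results of Whiteley \cite{Wh1} and of Jackson and Jord\'an \cite{JJ} on rigid bodies with collinear pins. We prove the form that we need, by the method of Lov\'asz and Yemini \cite{LY}.

\begin{lem}\label{l:lock}
Let $H$ be a graph on a finite set $X$. Let $Y_1,\dots,Y_r$ be subsets of $X$, each of which induces a $2$-connected subgraph and meets the union of its predecessors in at most one vertex. Suppose that all pairs are linked in $H\cup\bigcup_iK(Y_i)$. Then every placement of $X\setminus\bigcup_iY_i$ can be approximated by the restriction of a locally rigid placement of $H$.
\end{lem}

\begin{proof}
Choose an edge $e_i$ of $H[Y_i]$. By \cite{LEC}, the set $Y_i$ can be ordered so that the ends of $e_i$ come first and last, and every other vertex has both an earlier and a later neighbour. Let $s_i:Y_i\to\bR$ be general among the functions that are strictly increasing for this order.

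Let $\M$ be the space of functions $X\to\bR$ whose restriction to each $Y_i$ is an affine function of $s_i$. Write a placement as a pair of coordinate functions $(x,y)$. A placement in $\M^2$ which separates the ends of $e_i$ puts $Y_i$ on a line in the chosen order. Each vertex of $Y_i$ then lies on a monotone path whose total length is that of $e_i$. By the triangle inequality, every placement with the same bar lengths is congruent to this one on $Y_i$. Consequently:
\begin{equation}\label{e:taut}
\parbox{0.82\textwidth}{if a placement in $\M^2$ separates the ends of every $e_i$, then every placement with the same bar lengths lies in $\M^2$.}
\end{equation}

Choose a Laman graph $L_i$ on each $Y_i$. By the intersection hypothesis their union is sparse. Extend it to a Laman graph on $X$ by adding a set $E_0$ of edges of $H$. For a pair $f=uv$ let $\alpha_f(x)=x_u-x_v$, and let $Z_i$ be the span of the forms $\alpha_f$ with $f\in K(Y_i)$. The spaces $Z_i$ are independent and have dimension $|Y_i|-1$. The space $\M$ is the common kernel of the general hyperplanes $N_i\subset Z_i$ that annihilate $s_i$. Thus
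\[
n:=\dim\M=|X|-\sum_i(|Y_i|-2),
\]
and the set $E_1=E_0\cup\{e_1,\dots,e_r\}$ has $2n-3$ elements.

Let $F\subseteq E_1$ be nonempty, and let $\rho(F)$ be the rank of the forms $\alpha_f$, $f\in F$, restricted to $\M$. Let $W$ be the span of these forms on $\bR^X$. By \eqref{e:rado} there is a set $J$ with
\[
\rho(F)=\dim\Big(W+\sum_{i\in J}Z_i\Big)-\sum_{i\in J}(|Y_i|-2).
\]
If $e_i\in F$ then adding $i$ to $J$ does not increase the right side. So we may assume that $J$ contains all such $i$.

The set $F'=(F\cap E_0)\cup\bigcup_{i\in J}L_i$ is sparse and nonempty, and its forms span $W+\sum_{i\in J}Z_i$. Counting in each component of $F'$ gives $|F'|\le2\dim(W+\sum_{i\in J}Z_i)-1$. Therefore
\[
|F|\le|F\cap E_0|+|J|=|F'|-2\sum_{i\in J}(|Y_i|-2)\le2\rho(F)-1 .
\]

Lov\'asz's theorem now applies to the planes $\bR\alpha_f\oplus\bR\alpha_f$ in $\M^*\oplus\M^*$, for $f\in E_1$. For general $(x,y)\in\M^2$, the equation $\phi(y)=\psi(x)$ defines a general hyperplane of pairs $(\phi,\psi)$. It meets the plane of $f$ in the line spanned by $(\alpha_f(x)\alpha_f,\ \alpha_f(y)\alpha_f)$. This vector is half the differential of the squared length of $f$.

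So at a general point of $\M^2$ the $2n-3$ squared lengths have independent differentials, and in particular these lengths are nonzero. Their common level set in $\M^2$ is locally a manifold of dimension $3$. It contains the orbit of the point under the isometry group, and so coincides with that orbit locally. By \eqref{e:taut}, the placement is locally rigid for $H$. Finally, the general points are dense in $\M^2$, and the coordinates outside $\bigcup_iY_i$ are unconstrained in $\M^2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:typical}}
(i) The graph $G-A$ has finitely many components. Take a finite set $X$ which contains $u$, $v$, the set $A$, all the neighbours of $A$, and at least two vertices of each component that is not a single vertex. The pair $u,v$ is not linked in $G^A[X]$. By \cite{AR}, each generic placement of this finite graph has a flex that changes their distance.

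In this flex the vertices of $X$ in any one component move by a continuous path of isometries. Move the whole component by the same isometries. Every edge of $G$ lies in $X$ or in a component, so this defines a flex of $G$.

\medskip
(ii) There are countably many pairs, so it suffices to treat one nonadjacent pair $u,v$ that is linked in every $G^A$.

\emph{Reduction to a $2$-connected graph.} No vertex $x$ separates $u$ from $v$, since it would also separate them in $G^{\{x\}}$. So they lie in a $2$-connected block $G_0$ of $G$. The rest of $G$ consists of branches, each attached at a single vertex of $G_0$.

Let $A$ be a finite subset of $G_0$. Every infinitesimal flex of $G_0^A$ extends to $G^A$. Indeed, a branch attached at a vertex of $A$ can be translated with that vertex, and any other branch can follow the rigid motion of the component of $G_0-A$ to which it is attached. Hence $u,v$ are linked in every $G_0^A$. A comeagre set of placements of $G_0$ has comeagre preimage in the placements of $G$, so we may assume that $G$ is $2$-connected.

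\emph{A dense supply of locked subframeworks.} Let $A$ be a finite set containing $u$ and $v$. We show first that $G-A$ has finitely many cut vertices. In each of its components choose a finite connected subgraph containing all the neighbours of $A$ in that component. If $x$ is a cut vertex of the component, then each piece left on deleting $x$ contains a neighbour of $A$, because $G$ is $2$-connected. So $x$ lies in the chosen finite subgraph.

Let $A'$ consist of $A$ and these cut vertices. Each component of $G-A'$ lies in a single block of $G-A$. By Lemma \ref{l:linked}(i), the pair $u,v$ lies in a Laman subgraph $L$ of $G^{A'}$. Each edge of $L$ that is not in $G$ lies within a $2$-connected block of $G-A$.

In each of the finitely many blocks that arise in this way, choose a finite set $Y_i$ which induces a $2$-connected subgraph and contains all the vertices of $L$ in that block. This is possible since any edge and any vertex of the block lie on a common cycle. The blocks of $G-A$ form a forest, so the sets $Y_i$ can be ordered as in Lemma \ref{l:lock}.

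Put $X=V(L)\cup\bigcup_iY_i$. Each $Y_i$ shares at least two vertices with $L$, so all pairs are linked in $G[X]\cup\bigcup_iK(Y_i)$. The sets $Y_i$ are disjoint from $A$. By Lemma \ref{l:lock}, any placement of $A$ can be approximated by a placement $p'$ of $A\cup X$ for which $(G[X],p')$ is locally rigid.

\emph{The category argument.} For a placement $q$ of $X$, put
\[
\delta(q)=\max_{f\in K(X)}|\ell_f(q)-\ell_f(p')| .
\]
By local rigidity and compactness, for all small $\epsilon>0$ no $q$ with $\delta(q)=\epsilon$ has the bar lengths of $p'$. The set $\{\delta=\epsilon\}$ is compact modulo translations. So there is $\eta\in(0,\epsilon)$ such that each of its members differs from $p'$ by at least $\eta$ in the length of some bar.

If a placement $p$ of $G$ has $\delta(p|_X)<\eta$, then no flex of $(G,p)$ can reach $\{\delta=\epsilon\}$. Every flex therefore changes the distance between $u$ and $v$ by less than $2\epsilon$.

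The set $A$ and its placement were arbitrary. Hence, for each $m\ge1$, there is a dense open set of placements at which every flex changes this distance by less than $1/m$. The intersection of these sets is the required comeagre set. \qed

\subsection{The classification}

\begin{cor}\label{c:three}
Let $G$ be a connected locally finite infinite graph. Exactly one of the following holds.

(I) All pairs are linked in $G$, and every generic placement is rigid.

(II) Some pair is not linked in some $G^A$, and every generic placement is flexible.

(III) All pairs are linked in every $G^A$ but not all are linked in $G$. The generic placements with a proper analytic flex are dense, and the rigid generic placements are comeagre.
\end{cor}

\begin{proof}
The three combinatorial conditions are exclusive and exhaustive, since $G\subseteq G^A$. The conclusions follow from Theorems \ref{t:laman} and \ref{t:typical}.
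\end{proof}

In case (III) a generic framework is never an increasing union of rigid finite frameworks. So its rigid generic placements all have vanishing flexibility in the sense of \cite{OP}.

\begin{example}
Suppose that $G$ has one end, so that $G-A$ has just one infinite component for each finite set $A$. Enlarging $A$ to absorb the finite components, and subtracting a rigid motion, we see that $G$ is of type (II) exactly when its generic placements have a nonzero finitely supported infinitesimal flex. The honeycomb graph is of this type, because a large patch with $n$ vertices meets fewer than $2n$ edges. The graph of the triangular lattice is of type (I).

The square grid and the kagome graph are of type (III). In their regular placements each joint lies on two infinite lines of bars, and along such a line the parallel component of an infinitesimal flex is constant. So there is no nonzero finitely supported infinitesimal flex at the regular placement, and hence none at a generic placement. On the other hand, at most six edges leave the vertex set of a Laman subgraph of a $4$-regular graph. In these two graphs that bounds the size of the Laman subgraphs.
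\end{example}

\begin{rem}
Two questions are left open. First, our flexible placements have rapidly growing bar lengths, and Theorem \ref{t:typical} refers to the product topology. Neither result decides whether all uniformly small perturbations of the regular grid $\bZ^2$ are flexible, as suggested in \cite[Section 2.5]{OP}.

Secondly, the proofs are planar. In $\bR^3$ an infinitesimally rigid generic framework need not be a union of rigid finite frameworks \cite{KP}, but one may still ask whether Theorem \ref{t:AR} holds. Our argument does not settle this, because Lemma \ref{l:stress} uses the freedom to prescribe the edge directions of a Laman graph.
\end{rem}

\end{document}
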